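\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}

\title[Unavoidable strongly 2-connected butterfly minors]{Unavoidable butterfly minors of large strongly 2-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connectivity, digraph, butterfly minor, unavoidable minor, brace}

\begin{document}

\begin{abstract}
Oporowski, Oxley and Thomas proved that every large $3$-connected graph has a large wheel or a large $K_{3,n}$ as a minor.

We prove the corresponding theorem for strongly $2$-connected digraphs: every large one has a large strongly $2$-connected butterfly minor of one of six explicit types, none of which can be omitted. This also yields a list of unavoidable matching minors for large braces. Unlike in the undirected case, finitely many periodic families do not suffice: every unavoidable list has exponentially many members of order $n$ for infinitely many $n$.
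\end{abstract}

\maketitle

\section{Introduction}

A large connected graph contains a large star or a long path, and a large $2$-connected graph contains a long cycle or a subdivision of a large $K_{2,n}$~\cite[Section 9.4]{diestel}. The central result of this kind is due to Oporowski, Oxley and Thomas~\cite{oot}:
\begin{equation}\label{oot}
\parbox{0.85\textwidth}{\emph{For every $n$, every sufficiently large $3$-connected graph has the wheel with $n$ spokes or $K_{3,n}$ as a minor.}}\tag{$\ast$}
\end{equation}
It has been extended to matroids by Ding, Oporowski, Oxley and Vertigan~\cite{doov}, and to $k$-connected sets by Geelen and Joeris~\cite{gj}.

For digraphs, the first level of connectivity was settled by Reich~\cite{finite,infinite}, who proved star-comb lemmas for finite and for infinite digraphs. See also Hamann and Heuer~\cite{hh}. Write $\DD(G)$ for the digraph that has both orientations of every edge of a graph $G$. Reich's finite result implies that every large strongly connected digraph has $\DD(K_{1,n})$, $\DD(P_n)$ or a directed cycle of length $n$ as a butterfly minor.

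The next level consists of the \emph{strongly $2$-connected} digraphs, which have at least three vertices and remain strongly connected after deleting any one vertex. They are to butterfly minors what $3$-connected graphs are to minors. They correspond to braces, the bipartite building blocks of matching theory~\cite{lovasz}, and they satisfy a splitter theorem~\cite{splitter}. On their unavoidable minors, Wiederrecht~\cite{wiederrecht} showed that each contains $\DD(C_m)$ for some $m\ge3$ or one particular digraph on four vertices. This minor need not grow with its host. Large butterfly minors are forced by large directed tree-width~\cite{kk} or large cycle rank~\cite{cyclerank}, but large strongly $2$-connected digraphs need have neither.

We determine the counterpart of~\eqref{oot} for strongly $2$-connected digraphs. From now on all paths and cycles are directed, and a \emph{double path} is a digraph $\DD(P_m)$ on $m\ge1$ vertices. Five of our six types are the following.
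\begin{itemize}
\item A \emph{theta} consists of two vertices $h_1,h_2$ and at least two disjoint double paths, with ends $s_i,t_i$ say. Either every $s_i,t_i$ is attached by the edges $(h_1,s_i)$, $(s_i,h_1)$, $(h_2,t_i)$, $(t_i,h_2)$, or every $s_i,t_i$ is attached by the edges $(s_i,h_1)$, $(h_1,t_i)$, $(t_i,h_2)$, $(h_2,s_i)$.
\item A \emph{wheel} is a cycle with a further vertex joined to all its vertices in both directions.
\item A \emph{twisted wheel} is a path $v_0v_1\dots v_{m+1}$, $m\ge2$, with the further edges $(v_0,v_{m+1})$ and $(v_i,v_0)$, $(v_{m+1},v_i)$ for $1\le i\le m$.
\item A \emph{squared cycle} has vertex set $\mathbb Z_m$, $m\ge4$, and the edges $(i,i+1)$ and $(i,i+2)$.
\item A \emph{ring} is the union of two cycles $p_1\dots p_mz_1\dots z_\ell$ and $z_\ell\dots z_1q_m\dots q_1$, where $m\ge3$ and $\ell\ge0$, with the further edges $(p_i,q_i)$ and $(q_i,p_i)$ for $1\le i\le m$.
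\end{itemize}

The sixth type, a \emph{braid}, is the union of two \emph{red} paths from a vertex $u$ to a vertex $v$ and two \emph{blue} paths from $v$ to $u$. Its other vertices are partitioned into \emph{links} $L_1,\dots,L_m$, $m\ge1$. The red paths run through the links in increasing order, the blue paths in decreasing order. Each link has one of two forms, where the names $R,R'$ of the red paths and $B,B'$ of the blue paths are chosen afresh for every link.
\begin{itemize}
\item A \emph{crossing} is a single vertex. It is visited by $R$ and $B$, and skipped by $R'$ and $B'$.
\item A \emph{knot} has vertices $a_0,\dots,a_k,b,c_0,\dots,c_\ell,d$ with $k,\ell\ge0$, visited as follows:
\[
R\colon a_0\dots a_k\,d\,c_0\dots c_\ell,\qquad R'\colon b,\qquad
B\colon a_k\dots a_0\,b\,c_\ell\dots c_0,\qquad B'\colon d.
\]
\end{itemize}
For example, $\DD(C_m)$ is a braid. Digraphs of all six types are strongly $2$-connected. The \emph{size} of a theta is its number of double paths, and for the other types it is the number of vertices. We can now state the main theorem.

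\begin{thm}\label{main}
There is a function $f$ such that every strongly $2$-connected digraph $D$ with at least $f(n)$ vertices has a butterfly minor that is a theta, a wheel, a twisted wheel, a squared cycle, a ring or a braid, of size at least $n$. If $D$ contains a path on $f(n)$ vertices, then thetas can be omitted from this list.
\end{thm}

The \emph{split} of a digraph is the bipartite graph with an edge $x^-x^+$ for each vertex $x$ and an edge $x^+y^-$ for each edge $(x,y)$. A \emph{biwheel} is an undirected even cycle with two further vertices, one adjacent to each colour class.

\begin{cor}\label{braces}
For every $n$, every sufficiently large brace has a matching minor with at least $n$ vertices that is a biwheel, the split of a theta or the split of a braid.
\end{cor}

The lists in~\eqref{oot} and for strongly connected digraphs have boundedly many members of each order, whereas ours has $2^{\Theta(n)}$ members of order $n$. No choice of list avoids this. Call a set $\FF$ of strongly $2$-connected digraphs \emph{unavoidable} if, for every $n$, every sufficiently large strongly $2$-connected digraph has a butterfly minor in $\FF$ with at least $n$ vertices.

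\begin{thm}\label{exponential}
Let $\FF$ be unavoidable and $1<c<\sqrt2$. Then for infinitely many $n$, the set $\FF$ contains more than $c^n$ non-isomorphic digraphs on $n$ vertices.
\end{thm}

Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:braids} we show that braids are the minimal ways to join two vertices by two paths in each direction. The proof of Theorem~\ref{main} then has three cases: there is no long path (Section~\ref{sec:theta}), there is a long chain of strongly connected subgraphs (Section~\ref{sec:chains}), or there is a long path but no long chain (Section~\ref{sec:paths}). Section~\ref{sec:proof} combines them. In Section~\ref{sec:necessity} we prove Theorem~\ref{exponential} and show that each type is needed.

\section{Preliminaries}\label{sec:prelim}

Our notation follows~\cite{diestel}. Digraphs are finite and, unless stated otherwise, have no loops or parallel edges. We abbreviate strongly connected to \emph{strong}. An \emph{$X$--$Y$ path} meets $X$ precisely in its first vertex and $Y$ precisely in its last. For a subgraph $N$, an \emph{$N$-path} is a non-trivial path that has precisely its two ends in $V(N)$. Subpaths of $P$ are written $xPy$, $Px$ and $xP$. An \emph{in-arborescence} (\emph{out-arborescence}) is a tree directed towards (away from) its root.

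\subsection{Butterfly minors}
A \emph{butterfly minor} is obtained from a subgraph by repeatedly contracting an edge that is the only edge leaving its tail or the only edge entering its head. Equivalently~\cite[Lemma 3.2]{akkw}, $H$ is a butterfly minor of $D$ if it has a \emph{model} $\mu$ in $D$. This assigns disjoint \emph{branch sets} $\mu(x)$ to the vertices of $H$, each the union of an in- and an out-arborescence that share only their \emph{root}. To each edge $(x,y)$ it assigns an edge from the out-arborescence of $\mu(x)$ to the in-arborescence of $\mu(y)$. We write $\mu(H)$ for the union of all of these.

Two paths are \emph{laced} if they meet the components of their intersection in opposite orders.

\begin{prop}[{\cite[Lemma 4.3]{splitter}}]\label{laced}
For any paths $P,Q$ there is a path in $P\cup Q$ that has the same first and last vertex as $Q$ and is laced with $P$.
\end{prop}

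\subsection{Large and bounded}\label{sec:large}
To avoid nested Ramsey functions, we let $D$ range over an infinite sequence of digraphs. Everything chosen in $D$ depends on the term of this sequence. A number is \emph{large} if it tends to infinity along the sequence, and the words \emph{many} and \emph{long} are used in the same sense. We freely pass to subsequences, also in the conclusions of lemmas. So every number may be assumed to be either large or bounded. For instance, `$D$ has no long path' means that the maximum length of a path in $D$ is bounded. Ramsey's theorem says that if the $r$-subsets of a large set are coloured with boundedly many colours, for fixed $r$, then there is a large monochromatic subset.

We use the directed grid theorem of Kawarabayashi and Kreutzer~\cite{kk}: a digraph of large directed tree-width has a large cylindrical grid as a butterfly minor. Two consecutive cycles of this grid are joined by many edges that alternate in direction and appear in the same cyclic order on both. They give a large squared cycle by Lemma~\ref{ladders}(i) below.

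Call $D$ \emph{narrow} if it has no large cylindrical grid as a butterfly minor. Then all butterfly minors $G$ of $D$ have uniformly bounded directed tree-width, and so no haven of large order~\cite{jrst}. Hence there is a constant $k$ such that, for all these $G$:
\begin{equation}\label{balanced}
\parbox{0.85\textwidth}{For every $W\subseteq V(G)$ there is a set $S$ of at most $k$ vertices such that no strong component of $G-S$ contains more than half of $W$.}
\end{equation}

\subsection{Ladders and fans}
A \emph{ladder} consists of two disjoint paths $P,P'$ and disjoint \emph{rungs}, which along $P$ are alternately $P$--$P'$ paths and $P'$--$P$ paths. It is \emph{parallel} if the rungs appear in the same order on $P$ and $P'$, and \emph{antiparallel} if they appear in opposite orders.

\begin{lem}\label{ladders}
Let $M$ be a ladder with many rungs, and let $O$ be a digraph that meets $M$ only in the ends of $P$ and $P'$.
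\begin{enumerate}[label=\upshape(\roman*)]
\item If $M$ is parallel and $O$ contains two disjoint paths from the last vertices of $P,P'$ to their first vertices, then $M\cup O$ has a large squared cycle as a butterfly minor.
\item If $M$ is antiparallel and, for each of $P,P'$, there is a path in $O$ from its last to its first vertex that avoids the ends of the other, then $M\cup O$ has a large ring as a butterfly minor.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The two paths close $P\cup P'$ to one or two cycles. Delete the last rung if necessary, so that the number $r$ of rungs is odd for one cycle and even for two. Then heads and tails of rungs alternate around each cycle. Contract the segment from the head of the $j$th rung to the next tail into a vertex $v_j$. Suppressing subdividing vertices leaves the edges $(v_j,v_{j+1})$ and $(v_j,v_{j+2})$, with indices modulo $r$.

(ii) By Proposition~\ref{laced} we may take the two closing paths to be laced. Contract the components of their intersection to vertices $z_1,\dots,z_\ell$. Pair each rung from $P'$ to $P$ with the next rung along $P$, deleting unpaired rungs. Contract the segments of $P$ and $P'$ between the rungs of the $i$th pair to $p_i$ and $q_i$, and suppress subdividing vertices.
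\end{proof}

A \emph{fan} consists of a path, its \emph{rim}, an out-arborescence $T^+$ and an in-arborescence $T^-$. The arborescences are disjoint and meet the rim precisely in their leaves, which alternate along it.

\begin{lem}\label{fans}
Let $M$ be a fan with many leaves, whose rim runs from $s$ to $t$ and in which $T^+,T^-$ have roots $x,y$. Let $O$ meet $M$ only in $s,t,x,y$. If $O$ contains two disjoint $\{t,y\}$--$\{s,x\}$ paths and also a $y$--$x$ path, then $M\cup O$ has a large wheel or twisted wheel as a butterfly minor.
\end{lem}
\begin{proof}
Discard the first and the last leaf on the rim. Contract $T^+$ and $T^-$ to stars, and contract each segment of the rim from a leaf of $T^+$ to the next leaf of $T^-$. If the disjoint paths run from $t$ to $s$ and from $y$ to $x$, contracting the second gives a wheel. Otherwise they are a $y$--$s$ path $P_y$ and a $t$--$x$ path $P_x$. The $y$--$x$ path contains a $P_y$--$P_x$ path, from $y'$ to $x'$ say. Contracting $P_yy'$ to $v_0$ and $x'P_x$ to $v_{m+1}$ gives a twisted wheel.
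\end{proof}

\section{Constructing braids}\label{sec:braids}

In this section we show that braids arise from any two vertices of a strongly $2$-connected digraph. We first check their connectivity. For the other five types this check is immediate.

\begin{prop}
Every braid is strongly $2$-connected.
\end{prop}
\begin{proof}
Every vertex lies on a red and a blue path, so deleting $u$ or $v$ leaves a strong digraph. Now delete another vertex $z$. Then $u$ and $v$ remain in one strong component. A vertex $x$ lies in this component too, unless a red and a blue path both contain $x$ and $z$ in the same order. This happens only if $\{x,z\}=\{a_i,c_j\}$ in a knot. If $x=a_i$, then $x$ is reached from $u$ along $R$, and reaches $u$ along $xRdB'$. If $x=c_j$, then $x$ reaches $v$ along $R$, and is reached from $v$ along $B'dRx$.
\end{proof}

A \emph{$u$--$v$ system} consists of two internally disjoint $u$--$v$ paths, called red, and two internally disjoint $v$--$u$ paths, called blue. It is \emph{minimal} if no proper subgraph of its union contains a $u$--$v$ system. Its \emph{junctions} are the components of the intersection of the red paths with the blue paths, other than $u$ and $v$. Each junction is a subpath of one red and one blue path, and can be butterfly contracted within the system.

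\begin{lem}\label{braidlemma}
Consider a minimal $u$--$v$ system with at least one junction. Contracting its junctions and suppressing the vertices that lie on only one of its paths yields a braid, with the induced red and blue paths.
\end{lem}
\begin{proof}
Let $G$ be the result, where we keep parallel edges. Every vertex other than $u,v$ lies on exactly one red and one blue path, and every edge lies on exactly one of the four paths. The red paths are the only pair of internally disjoint $u$--$v$ paths in $G$. Indeed, another pair would miss a red edge, and would lift to a pair that contradicts minimality. Likewise the blue pair is unique.

We show by induction that every $G$ with these properties is composed of links. Suppose $G$ has a vertex besides $u,v$. It suffices to find a link that comes directly after $u$ on each red path visiting it, and directly before $u$ on each blue path visiting it. Identifying this link with $u$ preserves our assumptions, since any pair of paths in the smaller digraph extends through the link.

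The \emph{blue successor} of a vertex is the next vertex on its blue path. We use the following exchange property.
\begin{equation}\label{exchange}
\parbox{0.85\textwidth}{Let $X$ be the union of proper initial segments of the two red paths, and let $s,t$ be the next vertices on these paths, not both equal to $v$. Then some vertex of $\{s,t\}\setminus\{v\}$ has its blue successor in $X\cup\{s,t\}$.}
\end{equation}
Suppose not, and let $s\ne v$. The blue successor of $s$ is not later on the red path of $s$, as this would give a second red pair. It is not $v$, so it lies after $t$ on the other red path, and $t\ne v$. In the same way the blue successor of $t$ lies after $s$. Switching both red paths along these two edges gives a second red pair. This proves~\eqref{exchange}.

If some vertex $x\neq v$ is joined to $u$ in both directions, then it is the desired link, a crossing. So assume there is none. By~\eqref{exchange} with $X=\{u\}$, we can name the out-neighbours of $u$ as $a_0,b$ so that $(a_0,b)$ is blue. In particular $b\ne v$. Let $ua_0\dots a_k$ be the longest initial segment of a red path such that all $(a_{i+1},a_i)$ are blue edges and $a_k\ne v$. Let $d$ be the next vertex on that path.

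Apply~\eqref{exchange} to $X=\{u,a_0,\dots,a_k\}$. The blue successor of $b$ is not $u$, by assumption. It is not an $a_i$, because $a_k\dots a_0b$ is a blue subpath. It is not $d$, because then the edge $(a_k,d)$ would shortcut that blue path. So $d\ne v$, and the blue successor of $d$ lies in $X\cup\{b\}$. The vertices $b,a_0,\dots,a_{k-1}$ have other blue predecessors, and $a_k$ is excluded by maximality. Hence $(d,u)$ is blue.

Our assumptions are invariant under reversing all edges and swapping the colours. So there are also a blue path ending in $b'c_\ell\dots c_0u$, a red subpath $d'c_0\dots c_\ell$, a blue edge $(d',u)$ and a red edge $(u,b')$. Now $d\in\{c_0,d'\}$. If $d=c_0$, then $d'=a_k$, although the blue successor of $a_k$ is not $u$. Thus $d=d'$, and symmetrically $b=b'$. These vertices form the desired link, a knot.
\end{proof}

\section{Forcing thetas}\label{sec:theta}

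In this section we treat digraphs without long paths. Given two vertices $h_1,h_2$, call a third vertex $u$ \emph{attached} if it has paths to $h_1$ and $h_2$ that meet only in $u$, and paths from $h_1$ and $h_2$ that meet only in $u$.

\begin{lem}\label{gadget}
A digraph $G$ with an attached vertex has a butterfly minor, with $h_1,h_2$ as roots, that consists of $h_1,h_2$ and one double path joined to them as in a theta.
\end{lem}
\begin{proof}
Replace $G$ by a minimal butterfly minor with roots $h_1,h_2$ that has an attached vertex $u$. Add a vertex $v$ joined to $h_1$ and $h_2$ in both directions. The result is the union of a minimal $u$--$v$ system in which nothing remains to be contracted or suppressed. By Lemma~\ref{braidlemma} it is a braid, with red paths $R_1,R_2$ and blue paths $B_1,B_2$.

No vertex of a knot is joined to $v$ in both directions, so $h_1$ and $h_2$ are crossings. Every link after $h_i$ is a crossing on the two paths that avoid $h_i$. So we may reorder the links to make $h_1,h_2$ the last two. Among the other links, take a longest initial sequence $L_1,\dots,L_j$ of crossings that each lie in $R_1\cap B_1$ or $R_2\cap B_2$, numbering the blue paths to maximise $j$. Together with $u$ these form a double path $F$. Name its ends $s_1,s_2$ so that $R_i$ leaves $F$ and $B_i$ enters $F$ at $s_i$. If only $h_1,h_2$ remain, we are done.

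Suppose instead that $L_{j+1}$ is another crossing $x$. Then $j\ge1$, and we may assume $x\in R_1\cap B_2$. The paths $xR_1$, $xs_2R_2$, $B_2x$ and $B_1s_1x$ show that $x$ is attached, and they use no edge of $F$. If $L_{j+1}$ is a knot, then $a_0$ is attached by $a_0R$, $a_0bR'$, $Ba_0$, and the path that follows $B'$ to $d$ and continues through $F$ to $a_0$. These avoid the blue edge leaving $c_0$. Both cases contradict the minimality of $G$.
\end{proof}

\begin{lem}\label{thetacase}
If $D$ is large and strongly $2$-connected and has no long path, then it has a theta of large size as a butterfly minor.
\end{lem}
\begin{proof}
Fix two vertices of $D$. By Menger's theorem every other vertex $u$ is attached to them, by four paths with a bounded vertex set $V_u$. By the sunflower lemma~\cite{er} there are a set $Y$ and many $u\notin Y$ whose sets $V_u$ pairwise intersect in $Y$. Cut the two paths from $u$ at their first vertices $y_1\ne y_2$ in $Y$, and the two paths to $u$ at their last vertices $x_1\ne x_2$ in $Y$. We may assume that these four vertices do not depend on $u$.

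Take two disjoint $\{y_1,y_2\}$--$\{x_1,x_2\}$ paths in $D$, and discard the boundedly many $u$ for which $V_u\setminus Y$ meets them. In the union of all remaining paths, these two can be butterfly contracted to vertices $h_1,h_2$. We obtain many digraphs that pairwise share only $h_1,h_2$ and each have an attached vertex. Apply Lemma~\ref{gadget} to each, and keep the double paths that are joined in the more frequent way.
\end{proof}

\section{Digraphs with long chains}\label{sec:chains}

A \emph{chain} is a sequence $K_1,\dots,K_m$ of strong subgraphs, its \emph{beads}, such that $K_i$ meets $K_j$ if and only if $|i-j|\le1$. We write $K_{\le i}$ and $K_{\ge i}$ for the corresponding unions of beads. Chains are a finite variant of the necklaces of B\"urger and Melcher~\cite{bm}. In this section we describe what the absence of a long chain means, and then prove Theorem~\ref{main} in its presence.

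\subsection{Finding chains}
The next lemma is a finite analogue of the necklace lemma of~\cite{bm}. Its first step is the usual separator argument for directed tree-width~\cite{jrst}.

\begin{lem}\label{scatter}
Let $D$ be strong and narrow, without a long chain. For every large $U\subseteq V(D)$ there is a bounded set $Z$ such that $U$ meets many strong components of $D-Z$.
\end{lem}
\begin{proof}
Suppose not, and let $k$ be as in~\eqref{balanced}. Then there is a constant $c$ such that $U$ meets at most $c$ strong components of $D-Z$ whenever $|Z|\le3k+1$. We construct a long sequence $X_1\supseteq X_2\supseteq\cdots$ and vertices $u_i\in U\cap X_i\setminus X_{i+1}$, where $X_i$ is a strong component of $D-S_i$ for some $S_i$ with $|S_i|\le2k$.

Start with $S_1=\emptyset$. Given $X_i$, pick $u_i\in U\cap X_i$, put $W=S_i\cup\{u_i\}$, and let $S$ be given by~\eqref{balanced}. Some strong component $X_{i+1}\subseteq X_i$ of $D-(W\cup S)$ contains at least $(|U\cap X_i|-3k-1)/c$ vertices of $U$. Let $Y$ be the strong component of $D-S$ containing it. Then $|W\cap Y|\le k$, and $S_{i+1}=S\cup(W\cap Y)$ is as required.

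Colour $p<q<r<s$ according to whether $u_q$ and $u_r$ lie in a common strong component of $D-(S_p\cup S_s)$. Pass to a large monochromatic set and renumber it as $1,\dots,m$. If the answer is always no, then $Z=S_1\cup S_m$ satisfies the lemma. So let $K_i$ be the strong component of $D-(S_{i-1}\cup S_{i+2})$ that contains $u_i$ and $u_{i+1}$. It avoids $S_{i-1}\cup S_{i+2}$ and contains $u_i$, so $K_i\subseteq X_{i-1}\setminus X_{i+2}$. Thus the subgraphs $K_{2i}\cup K_{2i+1}$ form a long chain, a contradiction.
\end{proof}

\begin{cor}\label{reversal}
If $D$ is strong and narrow and has no long chain, then no two paths in $D$ visit many common vertices in opposite orders.
\end{cor}
\begin{proof}
Any two consecutive such vertices lie on a closed walk formed by segments of the two paths, and each vertex of $D$ lies on at most four of these walks. So the vertices meet at most $4|Z|+1$ strong components of $D-Z$ for every $Z$, contrary to Lemma~\ref{scatter}.
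\end{proof}

\subsection{Closing chains}
A \emph{coarsening} of a chain is obtained by merging intervals of consecutive beads.

\begin{prop}\label{coarsen}
Given a long chain and a set of ordered pairs of its vertices, there is a long coarsening $K_1,\dots,K_m$ such that either some pair goes from $K_1$ to $K_m$, or no pair goes from a bead $K_i$ to a bead $K_j$ with $j\ge i+2$.
\end{prop}
\begin{proof}
In the given chain, colour $i<j$ according to whether some pair goes from $K_{\le i}$ to $K_{\ge j}$. Let $i_1<\dots<i_r$ be a large monochromatic set. If the answer is yes, merge $K_{\le i_1}$ and merge $K_{\ge i_r}$. Otherwise start a new bead at each $i_t$.
\end{proof}

A chain with union $N$ is \emph{forward robust} if $N-z$ contains a $K_i$--$K_j$ path whenever $i<j$ and $z\notin K_i\cup K_j$. A \emph{forward jump} is an $N$-path from $K_1$ to $K_m$. The \emph{backward} notions are obtained by reversing the numbering of the beads.

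A \emph{closed chain} is a digraph $G$ formed by a chain and at most two \emph{extra edges}, at most one from $K_1$ to $K_m$ and at most one from $K_m$ to $K_1$, such that for every vertex $z$ all beads avoiding $z$ lie in one strong component of $G-z$.

\begin{lem}\label{closedchain}
If $D$ is strongly $2$-connected and contains a long chain, then it has a long strongly $2$-connected closed chain as a butterfly minor.
\end{lem}
\begin{proof}
Let $N$ be the union of the chain, and apply Proposition~\ref{coarsen} to the pairs formed by the first and last vertex of an $N$-path. Suppose we get no forward jump, so that no $N$-path runs from $K_i$ to $K_j$ with $j\ge i+2$. We enlarge the chain to a forward robust one.

Let $z\in N-(K_1\cup K_m)$, and let $K_i$ be the first bead containing $z$. In $D-z$ choose an $N_1$--$N_2$ path $P_z$, where $N_1$ and $N_2$ are the unions of the beads before and after those containing $z$. By our assumption on $N$-paths, $P_z$ meets $N$ only in $K_{i-1}\cup\dots\cup K_{i+2}$. Let $K_i^*$ be the union of these beads (as far as they exist) and all paths $P_z$ with this index $i$. It is strong. For $j\ge i+5$, a common vertex of $K_i^*$ and $K_j^*$ would lie outside $N$ and yield an $N$-path from $K_{\le i+2}$ to $K_{\ge i+4}$, so there is none. Merging the $K_i^*$ in groups of at least four therefore gives a long chain. The paths $P_z$ make it forward robust.

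Coarsening and enlarging preserve robustness in either direction, because the new beads contain old beads in the same order. Coarsening also preserves jumps. We apply the above to each direction in which the chain is not yet robust, and start again after each enlargement. After at most two enlargements we have a long chain that, in each direction, is robust or has a jump.

Suppose we need both a backward jump $E_1$ and a forward jump $E_2$, and that their interiors meet. Let $x$ be the first vertex of $E_2$ in the interior of $E_1$. Add $E_1x\cup xE_2$ to $K_m$, which remains strong. Replace $E_2$ by $E_2x$, and $E_1$ by its segment from its last vertex in the new $K_m$. So we may assume that the jumps we need are internally disjoint. Contracting them to edges gives a closed chain.

Among the closed chains of this length that are butterfly minors of $D$, let $G$ have fewest vertices. Suppose $G-z$ is not strong, and let $Y$ be its strong component containing the beads that avoid $z$. By symmetry we may assume that the set $A$ of vertices of $G-z$ that cannot reach $Y$ in $G-z$ is non-empty. Every edge leaving $A$ ends in $z$. Since $G$ is strong, $A\cup\{z\}$ is spanned by an in-arborescence with root $z$. Hence identifying $A$ with $z$ gives a butterfly minor. (This is a tight cut contraction in the sense of~\cite{lovasz}.)

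Every bead that meets $A$ contains $z$, so the images of the beads form a chain. The component $Y$ is untouched, and a walk avoiding a vertex $z'\notin A\cup\{z\}$ maps to a walk avoiding $z'$. We have found a smaller closed chain, a contradiction.
\end{proof}

\subsection{Butterfly minors of closed chains}

\begin{lem}\label{chaincase}
Let $D$ be strongly $2$-connected and narrow, with a long chain. Then $D$ has a large braid, ring, squared cycle, wheel or twisted wheel as a butterfly minor.
\end{lem}
\begin{proof}
Let $G$ be given by Lemma~\ref{closedchain}, and let $N$ be the union of its beads $K_1,\dots,K_m$. A \emph{forward strand} is a $K_1$--$K_m$ path in $N$, and a \emph{backward strand} is a $K_m$--$K_1$ path in $N$. A strand meets every bead and lies in $K_2\cup\dots\cup K_{m-1}$. Whenever we coarsen the chain, we replace each strand by a subpath that is a strand of the same direction. In particular, strands that share only ends become disjoint on merging the first two and the last two beads. A \emph{bridge} is a strand or an extra edge.

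\smallskip
\emph{Step 1: four bridges.}
Take $u\in K_1$, $v\in K_m$ and a minimal $u$--$v$ system in $G$. If it has many junctions, Lemma~\ref{braidlemma} gives a large braid. Otherwise a long interval of beads avoids $u$, $v$ and the ends of all junctions. Merge the beads before this interval, and those after it. Each red path now contains a forward bridge, and each blue path a backward bridge. Fix these four bridges. In each direction at most one of them is an extra edge.

Two of our strands of the same colour are disjoint. If a red and a blue strand meet, then both are subpaths of one junction, as they avoid its ends. Having opposite directions, they then share only an end. So we may assume that our strands are disjoint.

\smallskip
\emph{Step 2: monotone strands.}
Call a forward strand \emph{monotone} if all its vertices in $K_i$ precede all its vertices in $K_j$ whenever $j\ge i+2$, and similarly for backward strands. This property survives coarsening. For a forward strand $P$, apply Proposition~\ref{coarsen} to the pairs $(x,y)$ such that $y$ precedes $x$ on $P$. Either $P$ becomes monotone, or it contains a forward, a backward and a further forward strand of the new chain, which we may take to be disjoint. In the second case we replace $P$ by the first of these, set the other two aside, and repeat.

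If the second case occurred $k+1$ times, we would have $k+1$ disjoint strands in each direction. Let $W$ contain one vertex from each of $2k+1$ disjoint beads. Any $k$ vertices miss a forward strand, a backward strand and $k+1$ of these beads, which then lie in one strong component. This contradicts~\eqref{balanced}. So we can make all our strands monotone, one after the other.

\smallskip
\emph{Step 3: rungs.}
Define a digraph $\Gamma_i$ on our strands, with an edge $(P,P')$ if $K_i$ contains a $P$--$P'$ path that has no inner vertex on any of our strands. Call such a path a rung. As $K_i$ is strong and meets all strands, $\Gamma_i$ is strong. Choose many pairwise non-consecutive $i$ with $7\le i\le m-6$ that have the same digraph $\Gamma_i=\Gamma$. Since $\Gamma$ has at least two vertices, it contains a cycle $PP'$ of length two or a path $P^+QP^-$.

Call these two or three strands \emph{used}. From the chosen beads take rungs for the two edges in question alternately. Let $M$ be the union of these rungs and the \emph{used parts}, the minimal subpaths of the used strands that contain the ends of the rungs. By monotonicity, $M$ is a parallel or antiparallel ladder, or a fan with rim in $Q$. Moreover $M$ avoids $K_{\le5}$ and $K_{\ge m-4}$.

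Let $O$ be the union of the beads $K_1,K_3,K_5,K_{m-4},K_{m-2},K_m$, the unused bridges, and the segments of the used strands before and after their used parts. Then $O$ meets $M$ only in the ends of the used parts.

The \emph{core} of a strand is its subpath between $K_{\le3}$ and $K_{\ge m-2}$. It avoids $K_1\cup K_m$. The core of an extra edge is its union with $K_1\cup K_m$. We claim:
\begin{equation}\label{return}
\parbox{0.85\textwidth}{Let $P$ be a used strand and $\beta$ an unused bridge of the opposite direction. Then $O$ contains a path from the last to the first vertex of the used part of $P$ that otherwise avoids $M$. It can be chosen to avoid any given vertex $z$ outside $P$ and the core of $\beta$.}
\end{equation}
If $\beta$ is an extra edge, use $P$, $\beta$, $K_1$ and $K_m$. If $\beta$ is a strand, pass between $P$ and the core of $\beta$ in one of $K_3,K_5$ and in one of $K_{m-4},K_{m-2}$, choosing beads that avoid $z$.

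\smallskip
\emph{Step 4: closing $M$.}
If $M$ is an antiparallel ladder, there is an unused bridge in each direction. Then~\eqref{return} and Lemma~\ref{ladders}(ii) give a large ring.

If $M$ is a parallel ladder, both bridges of the opposite direction are unused. Any vertex misses one of $P,P'$ and the core of one of these bridges. By~\eqref{return} and Menger's theorem, Lemma~\ref{ladders}(i) applies and gives a large squared cycle.

Finally let $M$ be a fan, with $s,t,x,y$ as in Lemma~\ref{fans}, so that $x\in P^+$ and $y\in P^-$. We may assume that $Q$ is forward. Then at least one of $P^+,P^-$ is backward. If both are, $O$ contains a $y$--$s$ path via $K_3$ and a disjoint $t$--$x$ path via $K_{m-2}$. It also contains a $y$--$x$ path via the unused forward bridge.

If only one is backward, there is an unused backward bridge $\beta$, and $x,y$ lie at the same end of $M$. So $O$ contains a $y$--$x$ path within the cores of $P^-$ and $P^+$ and one bead, for which we have two disjoint choices. Such a path can avoid any given vertex of $Q$ or of the core of $\beta$. Any other vertex is avoided by a $t$--$s$ path, by~\eqref{return}. Menger's theorem thus gives two disjoint $\{t,y\}$--$\{s,x\}$ paths in $O$. In both cases Lemma~\ref{fans} completes the proof.
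\end{proof}

\section{Digraphs without long chains}\label{sec:paths}

In this section we treat the remaining case. We begin with a lemma that disentangles a path from an arborescence.

\begin{lem}\label{reroute}
Let $D$ be strong and narrow, without a long chain, and let $Z$ be a bounded set of vertices. Let $T\subseteq D$ be an out-arborescence with root $x$ and many leaves, and let $E$ be a path that ends in $x$ and contains no leaf of $T$. Then there are a vertex $q\in E\cap T$ and an out-arborescence $T'$ with root $q$, whose leaves are many of the leaves of $T$, such that
\begin{itemize}
\item $Eq$, $xTq$ and $T'$ pairwise meet only in $q$, and
\item $T'\subseteq T$, or $T'\subseteq T\cup E'$ for a subpath $E'$ of $E-Z-x$ with both ends in $T$.
\end{itemize}
\end{lem}
\begin{proof}
Let $T_i$ be the path in $T$ from $x$ to the $i$th leaf, and let $q_i$ be the first vertex of $E$ on $T_i$. If many $q_i$ equal one vertex $q$, let $T'$ be the union of the corresponding paths $qT_i$. Otherwise we may assume that $q_1,q_2,\dots$ are distinct and lie in this order on one subpath of $E-Z-x$.

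Let $r_j$ be the first vertex of $T_1$ on $Eq_j$. If $r_{j+1}\ne r_j$, then $r_{j+1}$ is earlier on $T_1$ and later on $E$ than $r_j$. By Corollary~\ref{reversal} the $r_j$ take boundedly many values. So they equal one vertex $q$ for all $j$ in a long interval $[s,t]$. Note that $q\in q_1Eq_s$, and that $T_1q$ meets $Eq_t$ only in $q$.

For $s<i\le t$ let $T_i'$ be the segment of $T_i$ from its last vertex on $Eq_t$. This vertex is not before $q_i$ on $E$, so it lies after $q$. If $T_i'$ met $T_1q$, then, since $T$ is a tree, $T_1q$ would contain the first vertex of $T_i'$, which is impossible. So the union of $qEq_t$ and the paths $T_i'$ contains the desired $T'$, with $E'=q_1Eq_t$.
\end{proof}

\begin{lem}\label{pathcase}
Let $D$ be strongly $2$-connected and narrow, with a long path but no long chain. Then $D$ has a large squared cycle, wheel or twisted wheel as a butterfly minor.
\end{lem}
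\begin{proof}
By Lemma~\ref{scatter}, applied to a long path, there are a bounded set $Z$ and a path $Q$ in $G:=D-Z$ that meets many strong components of $G$. Choose $|Z|$ as small as possible, over all subsequences. Then there is a constant $c$ such that, whenever $|Z'|<|Z|$, every path in $D-Z'$ meets at most $c$ strong components of $D-Z'$. As $D$ is strongly $2$-connected, $Z$ contains two vertices $z_1,z_2$. Put $Z_0=\{z_1,z_2\}$ and $G^+=D-(Z\setminus Z_0)$.

The strong components of $G$ divide $Q$ into subpaths, which we call \emph{blocks}. No path in $G$ leads from a block to an earlier block. The minimality of $Z$ gives:
\begin{equation}\label{access}
\parbox{0.85\textwidth}{If $w\in G^+$ and a subpath $I$ of $Q-w$ meets more than $c$ blocks, then $G^+-w$ contains a $Z_0$--$I$ path and an $I$--$Z_0$ path.}
\end{equation}
Indeed, $G^+-w$ is obtained from $D$ by deleting $|Z|-1$ vertices. So two vertices of $I$ from distinct blocks lie in one of its strong components, and this component must meet $Z_0$.

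Choose many vertices $x_1,x_2,\dots$ along $Q$, with at least $4c+4$ blocks strictly between consecutive ones. Colour $p<q<r<s$ according to whether some vertex of $x_qQx_r$ lies on every $x_p$--$x_s$ path in $G$. We may assume that $x_1,\dots,x_m$ is monochromatic, with $m$ large.

\medskip
\noindent\textbf{Case 1: there is never such a vertex.}
Split each $z_i$ into a source and a sink. Let $F$ be the union of
\begin{itemize}
\item all $x_{t-1}$--$x_{t+2}$ paths in $G$, for $2\le t\le m-2$,
\item all paths from a source through $G$ to a vertex of $x_1Qx_4$ (the \emph{entries}), and
\item all paths from a vertex of $x_{m-3}Qx_m$ through $G$ to a sink (the \emph{exits}).
\end{itemize}
No vertex $w$ separates the sources from the sinks in $F$. If $w\in x_tQx_{t+1}$ with $3\le t\le m-3$, then by~\eqref{access} we can enter $Q$ in $x_1Qx_2$ and exit in $x_{m-1}Qx_m$ avoiding $w$, and bypass $w$ by an $x_{t-1}$--$x_{t+2}$ path. For any other $w$ we enter and exit in the same places and follow $Q$, except that we enter in $x_3Qx_4$ if $w\in x_1Qx_3$, and exit in $x_{m-3}Qx_{m-2}$ if $w\in x_{m-2}Qx_m$. So $F$ contains two disjoint paths $P,P'$ from the sources to the sinks.

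Say that a vertex is \emph{between} $x_i$ and $x_j$ if it lies on an $x_i$--$x_j$ walk in $G$. For $5\le t\le m-5$ let $y$ be the first vertex of $P$ that is reachable from $x_t$ in $G$. It exists since the last edge of $P$ lies on an exit. The edge of $P$ entering $y$ lies on no entry or exit. So it lies on an $x_{s-1}$--$x_{s+2}$ path, and $s\le t$ by the choice of $y$. Thus $P$ has a vertex between $x_t$ and $x_{t+2}$, and so does $P'$.

Hence for $5\le t\le m-7$ there are a $P$--$P'$ path and a $P'$--$P$ path all of whose vertices are between $x_t$ and $x_{t+4}$. Take one of these for $t=5,10,15,\dots$, alternating in direction. No vertex of a later one can reach an earlier one in $G$. So they are the rungs of a parallel ladder. In $D$, the paths $P$ and $P'$ close up through $z_1,z_2$, and Lemma~\ref{ladders}(i) gives a large squared cycle.

\medskip
\noindent\textbf{Case 2: there is always such a vertex.}
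Put $I=x_1Qx_m$. There are many vertices $w_1,w_2,\dots$ along $I$ that each lie on every $x_1$--$x_m$ path in $G$. We may take them to have at least $4c+4$ blocks between each other and the ends of $I$.

By~\eqref{access} there is a path in $G^+-w_i$ from $Z_0$ to the $c+1$ blocks that follow the block of $w_i$. Let $A_i$ be its segment up to its first vertex $a_i$ on $I$. Then $a_i$ lies after $w_i$, for otherwise $G-w_i$ would contain an $x_1$--$x_m$ path. It lies no later than those $c+1$ blocks. Symmetrically there is an $I$--$Z_0$ path $B_i$ in $G^+$ whose first vertex $b_i$ lies before $w_i$, and at most $c+1$ blocks before it. So $b_1,w_1,a_1,b_2,w_2,a_2,\dots$ lie on $I$ in this order, and
\begin{equation}\label{cut}
\text{for all $i,j$, every $b_j$--$a_i$ walk in $G$ contains $w_j$.}
\end{equation}
For $j\le i$ this follows from the choice of $w_j$. For $j>i$ there is no such walk, as $b_j$ lies in a later block than $a_i$. In particular $A_i$ and $B_j$ do not meet in $G$.

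Let $I_0$ and $I_1$ be the parts of $I$ in its first and its last $2c+2$ blocks. By~\eqref{access} and Menger's theorem, $G^+$ contains two disjoint $Z_0$--$I_0$ paths $P_1,P_2$ and two disjoint $I_1$--$Z_0$ paths $P_1',P_2'$. Each meets $I$ in just one end. By the order of the blocks, within $G$ the paths $P_1,P_2$ avoid $P_1',P_2'$ and all $B_i$, and the paths $P_1',P_2'$ avoid all $A_i$.

Keeping many indices $i$, we may assume that the last vertex of each $A_i$ in $P_1\cup P_2$ lies on $P_2$, and that the first vertex of each $B_i$ in $P_1'\cup P_2'$ lies on $P_2'$. Then $P_2$ and the final segments of the $A_i$ contain an out-arborescence $T^+$ with root in $Z_0$ and leaves $a_i$. Similarly we obtain an in-arborescence $T^-$ with root in $Z_0$ and leaves $b_i$. Let $R$ be the concatenation of $P_1$, a segment of $I$, and $P_1'$. Within $G$, the arborescences are disjoint and meet $R$ only in their leaves. Say $R$ starts in $z_1$. If it also ends in $z_1$, then both arborescences have root $z_2$, and contracting as in Lemma~\ref{fans} gives a large wheel.

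So let $R$ be a $z_1$--$z_2$ path. Then $T^+$ has root $z_2$ and $T^-$ has root $z_1$. For a twisted wheel we still need a path representing the edge $(v_0,v_{m+1})$.

We claim that some $R$-path $E$ in $D$ \emph{passes} many $w_i$, that is, starts before them and ends after them on $R$. As $D-w_i$ is strong, some $R$-path $E_i$ passes $w_i$. Suppose each $E_i$ passes only boundedly many $w_j$. Then many $E_i$ have both ends on $I$, and by the choice of $w_i$ each of these has an inner vertex in $Z$. Many of them share such a vertex $z$. If $E_i$ and $E_j$ are the first and the last of these, then the walk $E_izE_j$ contains the desired $E$.

Let $E$ run from $y$ to $x$, and keep only the indices $i$ for which $b_i$ and $a_i$ are inner vertices of $yRx$. Trim $T^+$ and $T^-$ accordingly, and extend them by $xRz_2$ and $z_1Ry$. They are still disjoint, and now have roots $x$ and $y$. Apply Lemma~\ref{reroute} to $T^+$, $E$ and $Z$ to obtain $q$ and $T'$.

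We check that $T'$ avoids $T^-$. Otherwise $T^-$ meets the path $E'$ of that lemma. This path lies in $G-R$ and ends in $T^+$. Following $T^-$, $E'$ and $T^+$ then gives a $b_j$--$a_i$ walk in $G$ with no inner vertex on $R$, contrary to~\eqref{cut}.

Keep only the indices of the leaves of $T'$, and apply Lemma~\ref{reroute} with all edges reversed to $T^-$ and $Eq$. We obtain $p\in Eq\cap T^-$ and an in-arborescence $T''\subseteq T^-\cup Eq$ with root $p$ and many leaves $b_i$, such that $pEq$, $pT^-y$ and $T''$ pairwise meet only in $p$. As $q\notin T^-$, we have $p\ne q$, and hence $q\notin T''$. So $T''\cup pT^-y$ is disjoint from $T'\cup xT^+q$. Now the path $pT^-yRxT^+q$, the path $pEq$ and the arborescences $T',T''$ contract as in Lemma~\ref{fans} to a large twisted wheel, with $v_0=p$ and $v_{m+1}=q$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{braces}}\label{sec:proof}

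\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that for some $n$ one of the two assertions fails for every value of $f(n)$. Let $D$ range over a sequence of counterexamples, as in Section~\ref{sec:large}. Then $D$ is large, and for the second assertion it has a long path. It has no large squared cycle as a butterfly minor, so it is narrow. If $D$ has a long path, then Lemma~\ref{chaincase} or Lemma~\ref{pathcase} gives a large butterfly minor of one of the five types other than thetas. Otherwise Lemma~\ref{thetacase} gives a theta of large size. In each case the size eventually exceeds $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{braces}]
We use the standard correspondence between digraphs and bipartite graphs with a perfect matching~\cite{mccuaig}: the braces on at least six vertices are the splits of the strongly $2$-connected digraphs, and the split of a butterfly minor of $D$ is a matching minor of the split of $D$.

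The split of a twisted wheel is a biwheel, and that of a wheel is a biwheel with one more edge. Renaming $(i+1)^-$ as $i^-$ turns the split of a squared cycle into that of $\DD(C_m)$. Exchanging the names $p_i^+$ and $q_i^+$ for all $i$ turns the split of a ring into that of $\DD(C_{2m+\ell})$. The last two digraphs are braids, so the corollary follows from Theorem~\ref{main}.
\end{proof}

\section{The necessity of the six types}\label{sec:necessity}

We use two properties of a model $\mu$ of $H$. First, a path of $H$ lifts to a path that runs within the branch sets of its vertices and through their roots. Second, a non-root vertex has out-degree one in $\mu(H)$ if it lies in an in-arborescence, and in-degree one if it lies in an out-arborescence.

\begin{proof}[Proof of Theorem~\ref{exponential}]
For a word $w\in\{0,1\}^m$ let $B(w)$ be the following braid, all of whose links are crossings. Its red paths are $ux_0\dots x_mv$ and $uy_0\dots y_mv$. Its blue edges are $(v,x_m)$, $(v,y_m)$, $(x_0,u)$, $(y_0,u)$ and, for $1\le t\le m$,
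\[
(x_t,x_{t-1}),\ (y_t,y_{t-1})\ \text{ if }w_t=0,\qquad (x_t,y_{t-1}),\ (y_t,x_{t-1})\ \text{ if }w_t=1.
\]
Give $x_t$ and $y_t$ level $t$, and give $u$ and $v$ levels $-1$ and $m+1$.

Let $\mu$ be a model in $B(w)$ of a strongly $2$-connected digraph $H$ on $n\ge12$ vertices. Order the roots by level, and let $i$ and $j$ be the levels of the second and the second last root. Between the first two and the last two roots there are two disjoint paths in each direction. So $\mu(H)$ contains all four edges between levels $t-1$ and $t$ whenever $i<t\le j$. Hence all vertices of level strictly between $i$ and $j$ are roots. There are at most six other roots, so $2(j-i-1)\ge n-6$.

For $i+2\le t\le j-2$, the vertices $x_t,y_t$ have the same out-neighbours in $H$ as in $B(w)$. So $H$ and the four vertices on levels $i+1$ and $i+2$ determine $w_t$, $x_{t+1}$ and $y_{t+1}$ for these $t$ in turn. Consequently there is a set $W(H)$ of at most $n^4$ words of length $\lfloor n/2\rfloor-5$ with the following property: if $H$ is a butterfly minor of $B(w)$, then $w$ has a factor in $W(H)$.

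Suppose that $\FF$ has at most $c^n$ members of order $n$ for all large $n$. Choose $c^2<\gamma<\beta<2$. Let $W$ be the union of the sets $W(H)$ over all $H\in\FF$ of order at least $n_0$. For large $n_0$, the set $W$ has at most $\gamma^\ell$ words of each length $\ell$, and its minimum length $\ell_0$ satisfies $\sum_{\ell\ge\ell_0}\gamma^\ell\beta^{1-\ell}\le2-\beta$.

We finish with a standard count for forbidden factors (compare~\cite{miller}). Let $a_m$ be the number of words of length $m$ with no factor in $W$. By induction,
\[
a_{m+1}\ \ge\ 2a_m-\sum_{\ell_0\le\ell\le m+1}\gamma^\ell a_{m+1-\ell}\ \ge\ \Bigl(2-\sum_{\ell\ge\ell_0}\gamma^\ell\beta^{1-\ell}\Bigr)a_m\ \ge\ \beta a_m.
\]
So there are arbitrarily large braids $B(w)$ with no butterfly minor in $\FF$ of order at least $n_0$. Thus $\FF$ is not unavoidable.
\end{proof}

\begin{prop}
Theorem~\ref{main} becomes false if any of the six types is omitted.
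\end{prop}
\begin{proof}
The five types other than braids have $2^{o(n)}$ members of order $n$, since a theta is determined by a partition of $n-2$ and one binary choice. So braids are needed by Theorem~\ref{exponential}.

A large braid has a knot containing a long double path, or it has many links in which the same red and blue path meet. So it has two paths that visit many vertices in opposite orders, and it has many disjoint cycles. Large rings also have many disjoint cycles. Wheels, twisted wheels and squared cycles have at most two.

For each remaining type we take a large digraph $D$ of that type and a model $\mu$ in $D$ of a large strongly $2$-connected $H$. We show that $H$ is not a digraph of large size of another type.

\smallskip
\emph{If $D=\DD(K_{2,m})$,} then $H$ has no long path, while the other types do.

\emph{If $D$ is a wheel,} then deleting the vertex of $H$ whose branch set contains the hub leaves a cycle. So $H$ is a wheel.

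\emph{If $D$ is a twisted wheel,} then $H$ is not a ring or braid. Deleting at most two of its vertices leaves a butterfly minor of a path, so it is not a squared cycle. An in-arborescence avoiding $v_0$ occupies at most two intervals of the path $v_1\dots v_{m+1}$, and so receives edges from at most four outside vertices. By symmetry, a vertex of $H$ with large in- and out-degree has both $v_0$ and $v_{m+1}$ in its branch set. Deleting it would leave an acyclic digraph. So $H$ is not a wheel or theta.

\emph{If $D$ is a squared cycle,} then $H$ is not a ring or braid, and it suffices to bound the in-degree of each $h\in H$. Some cycle of $D$ avoids $\mu(h)$, and it meets every set $\{i,i+1\}$. So the in-arborescence of $\mu(h)$ is a path $i,i+2,\dots,j$, and $X=\{i+1,i+3,\dots,j-1\}$ avoids $\mu(h)$. The vertices of $X$ have in-degree at most one in $\mu(H)$, so no branch set lies within $X$. Every branch set that sends an edge to $\mu(h)$ therefore contains $i-2$, $i-1$ or $j+1$.

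\emph{If $D$ is a ring with $\ell=0$,} let $C,C'$ be its two defining cycles, and call its other edges rungs. A path in $D$ uses at most two rungs, because after the second it is confined between them. So no two paths visit many vertices in opposite orders, and $H$ is not a braid.

Split the indices into two cyclic intervals, each carrying at least two roots. All four edges between the two parts lie in $\mu(H)$. Varying the split shows that $C\cup C'\subseteq\mu(H)$. Hence no rung lies in a branch set, and the branch sets are subpaths of $C$ or $C'$. So $H$ is covered by two cycles and is not a theta of large size.

Each branch set is entered and left by rungs of $\mu(H)$, and no leaving rung comes before an entering one. Say $C$ contains many branch sets. Each of them yields a cycle through two of its rungs and $C'$, and these cycles are disjoint. A branch set in $C'$ meets at most three of them, since otherwise it would be left before it is entered. So $H$ has many disjoint cycles, which excludes the last three types.
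\end{proof}

\end{document}
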